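# Linearly Ordered Envelopes and First-Order Standard Completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove strong standard completeness for first-order involutive uninorm logic: a sentence is derivable from a theory in IUL∀ exactly when it holds in all models of that theory valued in involutive uninorms on $[0,1]$. We also determine which extensions of IUL by knotted axioms $\varphi^m\to\varphi^n$ are standard complete, with or without quantifiers. They are exactly those that omit contraction.

Both results come from an embedding theorem. Every nontrivial countable involutive commutative residuated chain embeds in one on $[0,1]$, preserving all joins and meets that exist. To fill a gap in a chain, we specify only which sequents the new element satisfies, and then pass to a phase space, which can be seen as a truth-valued form of the structure-preserving envelope of Hyland and Shulman.

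## 1 Introduction

A fuzzy logic is meant to describe a class of operations on $[0,1]$. It is **standard complete** if it proves every formula valid for those operations, and **strongly** so if the same holds for consequences of arbitrary theories. Metcalfe and Montagna [MM07] asked whether this is true of **involutive uninorm logic** (IUL), which is classical multiplicative-additive linear logic with a prelinearity axiom. Jenei [Jen23] proved it for the extension in which the two multiplicative units coincide. For IUL itself, Wang gave a long proof by density elimination [Wan15], which he has recently revised, formalized and simplified [Wan26a, Wan26b]. He has also given another proof through cyclic involutive chains [Wan26c].

These theorems are propositional. In the first-order logic IUL∀, the quantifiers denote infinite meets and joins, and an embedding of truth values transports a model only if it preserves them. Quantifiers can make a real difference: propositional Łukasiewicz logic is standard complete, but its first-order standard tautologies are not recursively enumerable [Sca62]. First-order standard completeness is known in the presence of weakening [MO02, CEG+09] and in the absence of an involution [CM08]. To our knowledge it has remained open for IUL∀, as has the classification of the standard complete knotted extensions of IUL, even propositionally.

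The usual algebraic strategy, due to Jenei and Montagna [JM02], is to embed a chain in a dense one and then complete it. Without an involution, Baldi and Terui [BT16] and Galatos and Horčík [GH22] do this one gap at a time. They adjoin an indeterminate $p$, declare which single-conclusion sequents involving $p$ hold, and apply a Yoneda-type embedding. This does not produce an involution. For that, $p$ must be allowed to occur any number of times on both sides of a sequent.

Shulman [Shu20] met a similar obstacle in embedding closed monoidal categories into $\ast$-autonomous ones, and his solution resembles ours. He uses Hyland's envelope [Hyl02], built from two-sided modules over a polycategory with the hom-module as dualizing object. He makes the embedding preserve tensors, limits and colimits by requiring the modules to respect them. For a chain $L$, this requirement turns the hom-module into a single $L$-linear function, which we call a *ceiling*. Any ceiling yields an involutive envelope in which all joins and meets of $L$ survive. In this truth-valued setting the envelope is a phase space in the sense of Girard [Gir87], closely related to the involutive frames of [GJ13, GP23].

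Our contribution is to find ceilings whose envelopes are *totally ordered* and fill a given gap. Each gap determines a submonoid of "quasi-units", and four short constructions cover all possibilities for it. With a fifth, we can also preserve every knotted inequality, except for contraction in chains where it makes density impossible. This gives strong standard completeness of IUL∀, and an exact criterion for all its extensions by knotted and variable-free axioms (Theorem 9.2).

As a special case we obtain a short proof of Wang's propositional theorem, on which we do not rely. Unlike his work, ours gives no procedure for transforming derivations, and it uses commutativity throughout. We do not know how to classify the extensions of IUL by structural rules with several premises.

## 2 Involutive Chains

An **involutive chain** is a totally ordered $\ast$-autonomous poset. Explicitly, it is a totally ordered commutative monoid $L$ with monotone multiplication, an element $f$, and an involution $\neg$ such that
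$$xy\le f\iff y\le\neg x .$$
It follows that $\neg$ reverses the order, that $f=\neg1$, and that $x\to y=\neg(x\cdot\neg y)$ is a residual. Because the order is total,
$$z<x\iff x\cdot\neg z>f. \tag{2.1}$$

An involutive chain is **standard** if its underlying ordered set is $[0,1]$. An **embedding** is an order-embedding that preserves multiplication, $1$ and $\neg$. It is **regular** if it preserves all existing meets, including the empty one. It then preserves all existing joins too. A **gap** is a pair $a<b$ with nothing strictly between, and a chain is **dense** if it has no gaps.

A **knotted inequality** [HOS94] is a law $x^m\le x^n$ with $m\ge1$, $n\ge0$ and $m\ne n$. In a chain, the powers of an element form a monotone sequence. Hence such a law is equivalent, according as $m<n$ or $m>n$, to
$$(\mathrm C_m)\quad x^m\le x^{m+1}\qquad\text{or}\qquad(\mathrm W_n)\quad x^{n+1}\le x^n .$$
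We always take knotted inequalities in these forms. The laws $\mathrm C_1$, $\mathrm W_1$ and $\mathrm W_0$ are **contraction**, **mingle** and **weakening**. Contraction can obstruct density, as is familiar from the idempotent case [MM07].

**Proposition 2.2.** *A dense involutive chain with contraction satisfies $1\le f$.*

*Proof.* Otherwise choose $x$ with $f<x<1$. Then also $f<\neg x$. But $u=\min(x,\neg x)$ satisfies $u\le u^2\le x\cdot\neg x\le f$. ∎

## 3 Envelopes

A **thin polycategory** is a set of objects with a relation $\Gamma\vdash\Delta$ on finite multisets of objects, closed under identity and cut. An involutive chain is an example, where $x_1,\dots,x_m\vdash y_1,\dots,y_n$ means $x_1\cdots x_m\cdot\neg y_1\cdots\neg y_n\le f$.

As in [Shu20, §2], adjoin a formal dual for each object and move everything to the left of the turnstile. Sequents then become elements of a commutative monoid $M$, and the true sequents form a subset $N$. A truth-valued *module* is a subset of $M$ closed under cuts against true sequents, and $N$ is the hom-module. The truth-valued Hyland envelope is the Chu construction whose objects are pairs of modules $(X,Z)$ with $XZ\subseteq N$.

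This is usually too large to be a chain, so we keep only the pairs in which each module determines the other. That makes sense for any subset $N$ of any commutative monoid $M$.

**Definition 3.1.** For $X\subseteq M$, put $X^\perp=\{\alpha\in M:\alpha X\subseteq N\}$. We call $X$ **closed** if $X=X^{\perp\perp}$. The **envelope** $\mathrm{Env}(M,N)$ is the set of closed subsets, ordered by inclusion.

**Theorem 3.2** ([Gir87, §1]). *The envelope is a complete lattice whose meets are intersections. It is an ordered commutative monoid under $X\otimes Z=(XZ)^{\perp\perp}$, with unit $\{1\}^{\perp\perp}$. The map $(-)^\perp$ is an involution on it, and $X\otimes Z\subseteq N$ if and only if $Z\subseteq X^\perp$. Moreover, $X^{\perp\perp}\otimes Z^{\perp\perp}=(XZ)^{\perp\perp}$ for arbitrary subsets $X$ and $Z$.*

Every closed set is an intersection of shifts $\{\alpha\}^\perp$ of the hom-module. So it respects, in the sense of [Shu20, §§6–7], every universal property that $N$ respects. To preserve structure, we therefore need only impose conditions on $N$.

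## 4 Preserving Joins and Meets

Suppose we enlarge a complete involutive chain $L$ by an object $p$, with formal dual $q$. If $N$ respects the products and negations of $L$, every sequent reduces to one of the form $xp^iq^j$ with $x\in L$. If $N$ also respects joins, then for each sequent $\alpha$ there is a largest $x$ with $x\alpha\in N$. We write $\lceil\alpha\rceil$ for its negation. This suggests the following definition, in which $L$ need not be complete and the second axiom expresses cut on objects of $L$.

**Definition 4.1.** An **extension** of $L$ is a commutative monoid $M$ containing $L$ as a submonoid, with a **ceiling** $\lceil-\rceil:M\to L$ such that, for all $x\in L$ and $\alpha,\beta\in M$:

- (E1) $\lceil1\rceil=1$ and $\lceil x\alpha\rceil=x\lceil\alpha\rceil$.
- (E2) $\lceil\alpha\beta\rceil\le\lceil\alpha\rceil\lceil\beta\rceil$.

Write $\alpha\preceq\beta$ if $\lceil\alpha\gamma\rceil\le\lceil\beta\gamma\rceil$ for all $\gamma\in M$. The extension is **linear** if the preorder $\preceq$ is total. It **satisfies** $x^m\le x^n$ if $\alpha^m\preceq\alpha^n$ for all $\alpha\in M$.

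The preorder $\preceq$ is compatible with multiplication, so the associated equivalence $\equiv$ is a congruence. It agrees with $\le$ on $L$, and $\alpha\preceq\lceil\alpha\rceil$ by (E1) and (E2).

We put $N=\{\alpha:\lceil\alpha\rceil\le f\}$ and write $\mathrm{Env}(M)$ for the resulting envelope.

**Theorem 4.2.** *If $M$ is a linear extension of $L$, then $\mathrm{Env}(M)$ is a complete involutive chain, and*
$$\iota(x)=\{\alpha:\lceil\alpha\rceil\le x\}$$
*defines a regular embedding $L\to\mathrm{Env}(M)$. Every knotted inequality satisfied by $M$ holds in $\mathrm{Env}(M)$.*

*Proof.* Closed sets are down-sets for $\preceq$, and the down-sets of a total preorder form a chain.

By (E1) we have $\iota(x)=\{\neg x\}^\perp$, so $\iota(x)$ is closed. Since $x\in\iota(x)$, we have $\iota(x)^\perp\subseteq\{x\}^\perp=\iota(\neg x)$, and (E2) gives the reverse inclusion. Thus $\iota$ preserves negation and $\iota(x)=\{x\}^{\perp\perp}$. By Theorem 3.2, it preserves products and the unit. It is an order-embedding because $x\in\iota(z)$ exactly when $x\le z$. By its definition, it takes existing meets to intersections.

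Finally, suppose $M$ satisfies $x^m\le x^n$, and let $X$ be closed. Given $\alpha_1,\dots,\alpha_m\in X$, let $\alpha$ be a $\preceq$-greatest one among them. Then
$$\alpha_1\cdots\alpha_m\preceq\alpha^m\preceq\alpha^n\in X^{\otimes n}.$$
So $X^{\otimes n}$ contains all such products, and hence contains their closure $X^{\otimes m}$. ∎

We will check linearity as follows. Suppose $T\subseteq M$ is a set of **tests**, meaning that every element of $M$ is equivalent to some $x\tau$ with $x\in L$ and $\tau\in T$. The **profile** of $\alpha$ is the family $(\lceil\alpha\tau\rceil)_{\tau\in T}$. By (E1), $\preceq$ is the pointwise order on profiles. Elements $x\tau$ and $z\tau$ with the same $\tau$ are always comparable, so we need only compare multiples of different tests.

## 5 Gaps

Until the end of §7, fix a gap $a<b$ in an involutive chain $L$, and put
$$c=\neg a,\qquad g=bc .$$
Then $\neg b<c$ is also a gap, and passing to it interchanges $b$ and $c$. All the definitions in this section are invariant under this symmetry.

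**Lemma 5.1.**

1. *We have $xb>f$ if and only if $x\ge c$, and $xc>f$ if and only if $x\ge b$. In particular, $f<g$.*
2. *If $z<xb$, then $zc\le xf$.*

*Proof.* For (1), $xb>f$ means $x>\neg b$, that is, $x\ge c$. The other equivalence is symmetric. For (2), we have $xb\cdot\neg z>f$ by (2.1), so $c\le x\cdot\neg z$ by (1). Hence $zc\le xz\cdot\neg z\le xf$. ∎

**Definition 5.2.** An extension $M$ **fills** the gap if it is linear and has elements $p,q$ with
$$\lceil p\rceil=b,\qquad\lceil q\rceil=c,\qquad\lceil pq\rceil\le f .$$

The last condition is the identity sequent $p\vdash p$. We do not need cut on $p$, since the envelope supplies a negation in any case.

**Lemma 5.3.** *If $M$ fills the gap, then $\iota(a)<\{p\}^{\perp\perp}<\iota(b)$ in $\mathrm{Env}(M)$.*

*Proof.* We have $p\notin\iota(a)$. Also $q\in\{p\}^\perp$ while $\lceil bq\rceil=g>f$, so $b\notin\{p\}^{\perp\perp}$. Both inequalities follow because the envelope is a chain. ∎

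Now let $U=\{u\le1:ug>f\}$. By Lemma 5.1(1), an element $u\le1$ lies in $U$ if and only if $ub=b$, and also if and only if $uc=c$. So $U$ is a submonoid, and its elements fix every multiple of $b$ or $c$.

**Definition 5.4.** An element $x$ is a **quasi-unit** if $xx'\in U$ for some $x'\in L$. We write $A$ for the set of quasi-units, and $x'$ for a chosen such element. The gap is **self-dual** if $c=rb$ for some $r\in A$, in which case $b=r'c$.

**Lemma 5.5.**

1. *We have $xy\in A$ if and only if $x\in A$ and $y\in A$.*
2. *If $x\notin A$, then $xf=xg$.*

*Proof.* Part (1) holds because $U$ is a submonoid. For (2), suppose $xf<xg$ and put $y=\neg(xf)$. Then $xyf\le f$, so $xy\le\neg f=1$. Also $xyg>f$ by (2.1). Thus $xy\in U$ and $x\in A$. ∎

## 6 Filling a Gap

A self-dual gap can be filled by adjoining a square root.

**Proposition 6.1.** *If the gap is self-dual, some extension fills it.*

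*Proof.* Let $c=rb$ with $r\in A$, and put $w=r'f$. Let $M$ consist of the formal expressions $x$ and $xp$ for $x\in L$, multiplied using $p^2=w$. Put $\lceil x\rceil=x$ and $\lceil xp\rceil=xb$. Axiom (E2) holds because $w\le r'g=b^2$. The profiles for the tests $(1,p)$ are
$$z:\ (z,\ zb),\qquad xp:\ (xb,\ xw).$$
If $xb\le z$, then $xw\le xb^2\le zb$, so $xp\preceq z$. If $z<xb$, then $zb=zcr'\le xfr'=xw$ by Lemma 5.1(2), so $z\preceq xp$. Thus $M$ is linear. Finally, $q=rp$ has $\lceil q\rceil=c$ and $\lceil pq\rceil=rr'f\le f$. ∎

The next construction treats each of $p$ and $q$ much as [BT16, GH22] treat their single indeterminate.

**Proposition 6.2.** *If $f\notin A$ and the gap is not self-dual, some extension fills it.*

*Proof.* Let $M$ consist of all formal monomials $xp^iq^j$ with $x\in L$ and $i,j\ge0$. Call a monomial *mixed* if $i,j\ge1$, and put
$$\lceil xp^iq^j\rceil=\begin{cases}xfb^{i-1}c^{j-1}&\text{if it is mixed,}\\ xb^ic^j&\text{otherwise.}\end{cases}$$
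If neither $\alpha$ nor $\beta$ is mixed, (E2) follows from $f\le g$. If $\alpha$ is mixed, then $\lceil\alpha\beta\rceil=\lceil\alpha\rceil\lceil\beta\rceil$. This is immediate when $\beta$ is not mixed, and otherwise it follows from $ff=fg$, which holds by Lemma 5.5(2).

So $M$ is an extension and $pq\equiv f$. The definition also gives $p^2\equiv bp$ and $q^2\equiv cq$. Hence $(1,p,q)$ are tests, with profiles
$$z:\ (z,\ zb,\ zc),\qquad xp:\ (xb,\ xb^2,\ xf),\qquad yq:\ (yc,\ yf,\ yc^2).$$
By Lemma 5.5(2), we have $xp\equiv xb$ and $xq\equiv xc$ whenever $x\notin A$.

If $xb\le z$, then $xp\preceq xb\preceq z$. If $z<xb$, then $z\preceq xp$ by Lemma 5.1(2). The comparison of $z$ with $yq$ is symmetric.

It remains to compare $xp$ with $yq$. If $yc<xb$, then $yq\preceq yc\preceq xp$, and the case $xb<yc$ is symmetric. If $xb=yc$, then $x$ and $y$ are not both in $A$, since otherwise $c=y'xb$ and the gap would be self-dual. By symmetry suppose $x\notin A$. Then $yq\preceq yc=xb\equiv xp$.

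Thus $M$ is linear, and $p,q$ have the required ceilings. ∎

When $f\in A$, we put $k=gf'$. Then $kf=g>f$, so $k>1$. Every element of $U$ fixes $k$.

**Proposition 6.3.** *If $f\in A$ and $b\in A$, some extension fills the gap.*

*Proof.* Put $e=bb'\in U$. Then $e^2=e\le1$ and $ek=k$. If $z<xe=(xb')b$, then $zc\le xb'f$ by Lemma 5.1(2). Multiplying by $bf'$ and using $ff'\le1$, we obtain
$$z<xe\implies zk\le xe.\tag{$*$}$$

Let $M=L\times\{1,\varepsilon,\eta\}$, where $\eta^2=\eta$ and $\varepsilon^2=\varepsilon\eta=\varepsilon$. (The second factor is the three-element Sugihara monoid.) Define the ceiling by (E1) together with $\lceil\varepsilon\rceil=e$ and $\lceil\eta\rceil=k$. Axiom (E2) holds because $e=e^2$, $k\le k^2$ and $e\le ek$. The profiles for the tests $(1,\varepsilon,\eta)$ are
$$x\varepsilon:\ (xe,\ xe,\ xe),\qquad x:\ (x,\ xe,\ xk),\qquad x\eta:\ (xk,\ xe,\ xk).$$
All of these entries lie between $xe$ and $xk$.

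If $ze<xe$, then $zk=zek\le xe$ by $(*)$. So each of $z\varepsilon,z,z\eta$ lies below each of $x\varepsilon,x,x\eta$. If $ze=xe$, then $zk=xk$, so $z\varepsilon\equiv x\varepsilon$ and $z\eta\equiv x\eta$, and both $x$ and $z$ lie between these two. Thus $M$ is linear.

Take $p=b\varepsilon$ and $q=b'f\eta$. Then $\lceil p\rceil=be=b$, $\lceil q\rceil=b'g=ec=c$, and $\lceil pq\rceil=ef\le f$. ∎

In the remaining case we adjoin either an invertible element or a root.

**Proposition 6.4.** *If $f\in A$ and $b,c\notin A$, some extension fills the gap.*

*Proof.* By Lemma 5.5(1), $I=L\setminus A$ is an ideal of the monoid $L$, and it contains $k$. For $x\in I$, Lemma 5.5(2) gives $xk=xff'\le x$, and hence $xk=x$. So $I$ is a monoid with unit $k$.

In this monoid $b$ is invertible, with inverse $cf'$. We write $b^i$ for its integer powers in $I$, so that $b^0=k$ in this proof. The set $Ak$ is a subgroup of $I$, since $xk\cdot x'k=k$. Therefore
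$$\{i\in\mathbb Z:b^i\in Ak\}=d\mathbb Z$$
for some $d\ge0$.

We claim that $d\ne1$. From $akc=ac\le f$ we get $ak\le\neg c=a$. Suppose $b=rk$ with $r\in A$. Then $r\le b$, and $r\ne b$ because $b\notin A$. So $r\le a$, and $b=rk\le ak\le a$, which is absurd.

If $d=0$, let $M$ consist of the formal expressions $xp^i$ with $x\in L$ and $i\in\mathbb Z$. If $d\ge2$, choose $r\in A$ with $b^d=rk$, and let $M$ consist of the expressions $xp^i$ with $0\le i<d$, multiplied using $p^d=r$. In both cases $|xp^i|=xb^i$ defines a homomorphism $M\to I$.

Put $\lceil\alpha\rceil=\alpha$ if $\alpha\in L$, and $\lceil\alpha\rceil=|\alpha|$ otherwise. Then (E1) holds, and
$$\lceil\alpha\rceil\le\lceil\alpha\rceil k=|\alpha| .$$
Axiom (E2) is an equality if one factor lies in $L$. Otherwise it follows from $\lceil\alpha\beta\rceil\le|\alpha||\beta|$.

To prove linearity, use the powers of $p$ as tests, and let $\alpha=xp^i$ and $\beta=zp^j$. Up to symmetry there are three cases.

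- Suppose $|\alpha|<|\beta|$. Since $b$ is invertible in $I$, we have $|\alpha\tau|<|\beta\tau|$ for every test $\tau$. This says $\lceil\alpha\tau\rceil k<\lceil\beta\tau\rceil k$, so $\lceil\alpha\tau\rceil<\lceil\beta\tau\rceil$. Thus $\alpha\preceq\beta$.
- Suppose $|\alpha|=|\beta|$ and $z\in I$. Then $\lceil\beta\tau\rceil\in I$ by (E1), so $\lceil\beta\tau\rceil=|\beta\tau|=|\alpha\tau|\ge\lceil\alpha\tau\rceil$. Again $\alpha\preceq\beta$.
- Suppose $|\alpha|=|\beta|$ and $x,z\in A$. Then $b^{i-j}=zx'k\in Ak$, so $i=j$, and $\alpha$ and $\beta$ are comparable.

Take $q=fp^{-1}$ if $d=0$, and $q=fr'p^{d-1}$ if $d\ge2$. Then $pq$ is $f$ or $frr'$, so $\lceil pq\rceil\le f$ and $|pq|=fk=g$. Neither $p$ nor $q$ lies in $L$. Hence $\lceil p\rceil=b$ and $\lceil q\rceil=|q|=gb^{-1}=c$. ∎

*Example 6.5.* Let $L$ consist of the pairs $(n,m)\in2\mathbb Z\times\mathbb Z$ and the pairs $(n,\infty)$ with $n\in\mathbb Z$. Use addition and the lexicographic order, with $f=(0,0)$. For the gap $(0,\infty)<(1,\infty)$ we have $d=2$, and we may take $p$ to be a square root of $(2,0)$. Had we placed $p^2$ above $(1,\infty)$ and below every $(2,m)$, we would have destroyed the meet $\bigwedge_m(2,m)=(1,\infty)$.

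Propositions 6.1 and 6.2 cover the case $f\notin A$. Propositions 6.3 and 6.4, with the symmetry between $b$ and $c$, cover the case $f\in A$. So we have proved:

**Theorem 6.6.** *Every gap in an involutive chain is filled by some extension.* ∎

## 7 Preserving Knotted Inequalities

Since $\alpha\preceq\lceil\alpha\rceil$, every extension of a chain with weakening satisfies weakening. For the other knotted inequalities, the elements of $M$ that satisfy a given one form a submonoid. So it suffices to check the generators of $M$ over $L$. We will use three evident facts:

- An element that is idempotent up to $\equiv$ satisfies all $\mathrm C_m$ and $\mathrm W_n$ with $m,n\ge1$.
- An element $\alpha\preceq1$ satisfies all $\mathrm W_n$.
- An element $\alpha\succeq1$ satisfies all $\mathrm C_m$.

**Lemma 7.1.** *If $L$ satisfies a knotted inequality and $xzy=y$, then $xy=y$.*

*Proof.* Multiplication by $x$ and by $z$ are mutually inverse monotone maps on the set $Ly$, so they are strictly monotone. If $xy\ne y$, then one of the sequences $(x^iy)$ and $(z^iy)$ strictly increases and the other strictly decreases. The increasing one contradicts every $\mathrm W_n$, and the decreasing one contradicts every $\mathrm C_m$. ∎

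The extensions of §6 can fail to satisfy $\mathrm W_1$ and $\mathrm W_2$. In those cases we adjoin an idempotent instead.

**Proposition 7.2.** *Suppose that $b>1$, and that*
$$x<yb\implies xb\le yb\ \text{ and }\ xc\le yc.\tag{$\dagger$}$$
*Then the gap is filled by an extension satisfying every knotted inequality that holds in $L$.*

*Proof.* We first show that $z<xc$ implies $zb\le xc$. Suppose $xc<zb$, and put $t=\neg(xc)$. Then $zbt>f$, so $\neg z<tb$, and $(\dagger)$ gives $\neg z\cdot c\le tc$. Hence $xc\cdot\neg z\le xct\le f$, so $xc\le z$.

Let $M=L\times\{1,p,q,q^2,\dots\}$, where $p^2=p$ and $pq=q$. Put $\lceil p\rceil=b$ and $\lceil q^j\rceil=c^j$. Axiom (E2) holds because $b\ge1$. Also $\lceil pq\rceil=\neg a\le f$ because $a\ge1$.

We have $q^2\equiv cq$, so $(1,p,q)$ are tests, with profiles
$$z:\ (z,\ zb,\ zc),\qquad yp:\ (yb,\ yb,\ yc),\qquad xq:\ (xc,\ xc,\ xc^2).$$
There are three comparisons to make.

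- If $yb\le z$, then $yp\preceq z$. Otherwise $z\preceq yp$ by $(\dagger)$.
- If $xc\le z$, then $xq\preceq z$. Otherwise $z\preceq xq$ by the first paragraph.
- If $yb\le xc$, then $y\le xc$, so $yp\preceq xq$. Otherwise $xq\preceq yp$ by $(\dagger)$.

So $M$ fills the gap. The generator $p$ is idempotent. For $i\ge1$ the profile of $q^i$ is $(c^i,c^i,c^{i+1})$, so $q$ inherits the required inequalities from $c$. ∎

**Lemma 7.3.** *Suppose $b>1$. Then $(\dagger)$ holds if either*

1. *$L$ satisfies $\mathrm W_1$, or*
2. *$L$ satisfies $\mathrm W_2$ and $b=c$.*

*Proof.* In both cases $a\ge1$.

(1) The product of two elements $\ge1$ is their maximum. In particular, $a^2=a$ and $b^2=b$. So $x<yb$ implies $xb\le yb$.

Suppose that $x<yb$ but $yc<xc$. Then $y<x$. Put $t=\neg(yc)$. We have $ytc\le f<xtc$, so $yt\le a$ and $xt\ge b$. Since $a^2=a$, either $t\ge b$ or $x\ge b$. If $t\ge b$, then $xt\le ybt=yt\le a$, a contradiction. If $x\ge b$, then $yb>b^2$, so $y>b$. This gives $x<yb=y$, again a contradiction.

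(2) Here $a=\neg b$, $g=b^2$, and $s^4=s^2$ for all $s\ge1$. In particular $g^2=g$. If $a^2\ge b$, then $a^2=a^4\ge g$, contrary to $a^2\le ab\le f$. So $a^2=a$.

If $(\dagger)$ fails, there are $x,y$ with $x<yb<xb$. Put $s=\neg x$ and $t=\neg(yb)$. By (2.1) and Lemma 5.1(1),
$$ys\ge b,\qquad xt\ge b,\qquad xs\le f,\qquad yt\le a .$$
We show that these four inequalities are inconsistent. The last one implies $y\le a$ or $t\le a$. They are invariant under exchanging $(x,y)$ with $(s,t)$, so we may assume $y\le a$.

The first inequality then gives $s\ge b$, the third gives $x\le a$, and the second gives $t\ge b$. Also $y<x$, since $yt<xt$. Using $ys\ge1$ and $s^4=s^2$, we find
$$s^2\le(ys)^2s^2=(ys)^2\le(xs)^2\le g^2=b^2\le t^2 .$$
Hence $b\le(ys)^2\le(yt)^2\le a^2=a$, a contradiction. ∎

A set $\Sigma$ of knotted inequalities is **admissible** for $L$ if all its members hold in $L$, and either $\mathrm C_1\notin\Sigma$ or $1\le f$.

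**Theorem 7.4.** *If $\Sigma$ is admissible for $L$, then every gap in $L$ is filled by an extension satisfying $\Sigma$.*

*Proof.* By Theorem 6.6 we may assume that $\Sigma$ is nonempty. By Proposition 7.2, Lemma 7.3 and symmetry, we may also assume:

- (a) if $\mathrm W_1\in\Sigma$, then $b,c\le1$;
- (b) if $\mathrm W_2\in\Sigma$ and $b=c$, then $b\le1$.

By Lemma 7.1, every quasi-unit fixes $b$ and $c$. So the gap is self-dual exactly when $b=c$. Moreover, if $b\in A$, then $b=bb'\in U$, so $b^2=b\le1$. The same holds for $c$.

*Case 1: $f\in A$.* Suppose $b,c\notin A$, and use the notation of Proposition 6.4. Applying Lemma 7.1 to $bb^{-1}k=k$ gives $b=k$. Then $d=1$, which we showed to be impossible. So Proposition 6.3 applies, up to symmetry, and its generators $\varepsilon$ and $\eta$ are idempotent.

*Case 2: $f\notin A$ and $b\ne c$.* Take $M$ from Proposition 6.2.

If $b\in A$, replace $p$ by $bp$. This has ceiling $b$, and $(bp)^2\equiv b^3p=bp$.

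If $b\notin A$, then $p^i\equiv b^{i-1}p\equiv b^i$ for $i\ge2$. So $p$ inherits from $b$ the inequalities whose exponents are at least $2$. If $\mathrm W_1\in\Sigma$, then $p\preceq1$ by (a). If $\mathrm C_1\in\Sigma$, then $b>1$, since otherwise $b=b^2$ would lie in $U$; hence $1\preceq p$.

Treat $q$ in the same way. The product of the two chosen elements still has ceiling at most $f$. Now pass to the submonoid generated by them and $L$. Restricting to a submonoid preserves every relation $\alpha\preceq\beta$, so this extension fills the gap and satisfies $\Sigma$.

*Case 3: $f\notin A$ and $b=c\in A$.* Here $f<g=b\le1$, so $\mathrm C_1\notin\Sigma$. Use Proposition 6.1 with $r=1$ and $r'=b$, so that $w=bf$. We have $wb=w$ and $w^2=bff=bfg=w$. Hence $wp\equiv w$, and $p^i\equiv w$ for all $i\ge2$. Since also $p\preceq1$, the element $p$ satisfies every knotted inequality other than $\mathrm C_1$.

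*Case 4: $f\notin A$ and $b=c\notin A$.* Use Proposition 6.1 with $r=r'=1$, so that $p^2=f$. For $x\notin A$ we have $xf=xb^2$, and therefore $xp\equiv xb$. Thus $p^3\equiv fb=b^3$, and inductively $p^i\equiv b^i$ for all $i\ge3$. This handles the inequalities whose exponents are at least $3$.

If $b\le1$, then $p\preceq1$, so $p$ satisfies all $\mathrm W_n$. Also $b^3=fb\le f<b^2$, so $\Sigma$ contains neither $\mathrm C_1$ nor $\mathrm C_2$. If $b>1$, then $1\preceq p$, so $p$ satisfies all $\mathrm C_m$. By (a) and (b), $\Sigma$ then contains neither $\mathrm W_1$ nor $\mathrm W_2$. ∎

## 8 Densification

**Theorem 8.1.** *Let $L$ be an involutive chain with at least two elements, and let $\Sigma$ be admissible for $L$. Then $L$ embeds regularly in a complete dense involutive chain satisfying $\Sigma$. If $L$ is countable, this chain can be taken to be standard.*

*Proof.* Let $\kappa=\max(|L|,\aleph_0)$. Given a gap, Theorem 7.4, Theorem 4.2 and Lemma 5.3 provide a regular embedding in a chain that satisfies $\Sigma$ and has an element inside that gap. Restrict to the subalgebra generated by $L$ and this element. The embedding remains regular, $\Sigma$ remains admissible, and the new chain has size at most $\kappa$.

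Consider the union of a well-ordered sequence of regular embeddings. It is an involutive chain, and it satisfies $\Sigma$ if every stage does. Each stage embeds regularly in it, because any lower bound of a subset of that stage already appears at some later stage.

We may therefore treat the gaps of $L$ in turn, in at most $\kappa$ steps, taking unions at limits. Repeating this process $\omega$ times gives a regular embedding of $L$ in a dense chain $D$ that satisfies $\Sigma$ and has size at most $\kappa$.

Now $D$ is a linear extension of itself, with the identity as ceiling. By Theorem 4.2 it embeds regularly in the complete chain $\mathrm{Env}(D)$, which satisfies $\Sigma$. Given closed sets $X\subsetneq Z$, choose $z\in Z\setminus X$ and then $t\in X^\perp$ with $zt>f$. We have $X\subseteq\iota(\neg t)$, $\neg t<z$ and $\iota(z)\subseteq Z$. Any $y\in D$ with $\neg t<y<z$ therefore gives $X<\iota(y)<Z$.

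Thus $\mathrm{Env}(D)$ is dense, with $\iota(D)$ as an order-dense subset. If $D$ is countable, then $\mathrm{Env}(D)$ is order-isomorphic to $[0,1]$ by Cantor's characterization of the real interval. ∎

By Proposition 2.2, admissibility is also necessary for such an embedding to exist.

## 9 Standard Completeness

The logic IUL has connectives $\cdot,\to,\wedge,\vee$ and constants $1,f,\bot,\top$. Let $\Lambda$ be an axiomatic extension of it. A **$\Lambda$-chain** is a bounded involutive chain in which every instance of an axiom of $\Lambda$ has value at least $1$.

Fix a countable predicate language. The logic $\Lambda\forall$ adds to $\Lambda$ the generalization rule and the following axioms, where the term $t$ is substitutable for $v$ and $v$ is not free in $\chi$:
$$\forall v\,\varphi\to\varphi[t/v],\qquad\varphi[t/v]\to\exists v\,\varphi,\qquad\forall v(\chi\vee\varphi)\to(\chi\vee\forall v\,\varphi),$$
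$$\forall v(\chi\to\varphi)\to(\chi\to\forall v\,\varphi),\qquad\forall v(\varphi\to\chi)\to(\exists v\,\varphi\to\chi).$$

A structure over a chain $L$ has a nonempty domain and $L$-valued predicates, and it interprets $\forall$ and $\exists$ as meets and joins. It is **safe** if all the meets and joins needed to evaluate formulas exist. A sentence holds if its value is at least $1$. We use the following general completeness theorem.

**Theorem 9.1** ([MM07], [CN11, §4]). *The theorems of $\Lambda$ are the formulas valid in all $\Lambda$-chains. A sentence $\varphi$ is derivable in $\Lambda\forall$ from a set of sentences $T$ if and only if it holds in every safe model of $T$ over a $\Lambda$-chain.*

Strong standard completeness of $\Lambda\forall$ means that standard $\Lambda$-chains suffice in the second statement.

**Theorem 9.2.** *Let $\Lambda$ extend IUL by a set $\Sigma$ of knotted axioms and any set of variable-free axioms. The following are equivalent.*

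1. *$\Lambda\forall$ is strongly standard complete.*
2. *$\Lambda$ is standard complete.*
3. *Either $\Sigma$ does not contain contraction, or $\Lambda$ proves $1\to f$.*

*Proof.* Assume (1). A propositional formula valid in all standard $\Lambda$-chains is provable in $\Lambda\forall$, reading its variables as nullary predicates. By Theorem 9.1 it is valid in all $\Lambda$-chains, and so provable in $\Lambda$. This gives (2). Next, (2) implies (3) by Proposition 2.2.

Assume (3), and suppose that $\varphi$ is not derivable from $T$. We transport a countermodel along a regular embedding, as in [MO02, CEG+09]. By Theorem 9.1, there is a safe model of $T$, with domain $S$ and over a $\Lambda$-chain $L$, in which $\varphi$ fails. We write $\|\psi\|$ for truth values in this model.

By closing off in countably many steps, choose a countable subalgebra $L_0\subseteq L$ containing the bounds, and a nonempty countable $S_0\subseteq S$ closed under the function symbols, such that for formulas with parameters in $S_0$:

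- all truth values lie in $L_0$;
- if $z\in L_0$ and $\|\forall v\,\psi\|<z$, then $\|\psi(s)\|<z$ for some $s\in S_0$;
- if $z\in L_0$ and $\|\exists v\,\psi\|>z$, then $\|\psi(s)\|>z$ for some $s\in S_0$.

By induction on formulas, the restricted structure on $S_0$ is safe over $L_0$ and has the same truth values. The chain $L_0$ has at least two elements because $\varphi$ fails, and $\Sigma$ is admissible for it by (3).

Theorem 8.1 now gives a regular embedding $h$ of $L_0$ in a standard chain satisfying $\Sigma$. Since $h$ preserves all connectives and constants, this chain also satisfies the variable-free axioms, so it is a $\Lambda$-chain. Compose each predicate with $h$. As $h$ preserves existing meets and joins, every sentence $\psi$ then has value $h\|\psi\|$. This is a standard model of $T$ in which $\varphi$ fails. ∎

**Corollary 9.3.** *The logic IUL∀ is strongly standard complete. In particular, the first-order sentences valid over all standard involutive chains are recursively enumerable.* ∎

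The same holds after adding the fixed-point axiom $1\leftrightarrow f$, mingle, or $n$-potency $\varphi^n\leftrightarrow\varphi^{n+1}$ for $n\ge2$, in any combination.

**Corollary 9.4.** *An extension of IUL or IUL∀ by knotted axioms is standard complete if and only if none of those axioms is contraction, that is, of the form $\varphi\to\varphi^n$ with $n\ge2$. When contraction is present, the logic of the corresponding standard chains is obtained by adding the single axiom $1\to f$.*

*Proof.* The two-element Boolean algebra satisfies every knotted inequality and refutes $1\to f$. So $1\to f$ is never provable from knotted axioms alone. With contraction, however, it holds in all standard chains by Proposition 2.2, so standard completeness fails and adding $1\to f$ does not change the standard chains. The remaining assertions follow from Theorem 9.2. ∎
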